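\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\G{\Gamma}
\def\tr{{\rm tr\,}}

\title{Triangles and the additive energy of multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short, self--contained proof of the estimates with exponent $22/9$
which Shkredov stated in 2012 for the additive energy of multiplicative
subgroups of $\F_p^*$. We cover the whole range of sizes and obtain smaller
powers of the logarithm. The proof sorts the triples of elements of the
subgroup by the cosets of their differences and applies H\"older's inequality.
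A short proof of the companion estimate for convex sets is included.
}

\section{Introduction}
\label{sec:introduction}

The {\it additive energy} $\E(A)$ of a finite subset $A$ of an abelian group
counts the solutions of $a_1+a_2=a_3+a_4$ in $A$. Two classical families of
sets with small energy are multiplicative subgroups of a prime field and convex
sets of real numbers. In both cases the basic exponent is $5/2$. For subgroups
of order at most $p^{2/3}$ it was obtained by Heath--Brown and Konyagin
\cite{HK} with Stepanov's method, and for convex sets see \cite{Garaev}.
The main aim of Shkredov's paper \cite{S} is to go below $5/2$.
Its Theorem 34 is the following statement, in which $\T_k$ counts the pairs of
$k$--tuples with equal sums.

\begin{theorem}
\label{t:source}
Let $\G\subseteq\F_p^*$ be a multiplicative subgroup of order $t$. Then
\begin{align}
\E(\G)&\ll\max\{t^{22/9}\log t,\ t^3p^{-1/3}\log^{4/3}t\}
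   &&\text{if } t\ll p^{2/3}, \label{f:old1}\\
\E(\G)&\ll t^{22/9}\log^{2/3}t
   &&\text{if } t\ll p^{3/5}\log^{-6/5}p, \label{f:old2}\\
\T_k(\G)&\ll_k t^{2k-\frac{17}{9}+\frac{16}{3}2^{-2k}}\log^{2/3}t
   &&\text{if } t<\sqrt p,\ k\ge2. \label{f:old3}
\end{align}
\end{theorem}

The size condition in (\ref{f:old1}) appears in \cite{S} only inside the proof.
Some condition is necessary, see Remark \ref{r:range}.

The argument of \cite{S} starts from a lower bound for the trace of the cube of
a matrix. It continues with a threefold dyadic decomposition, an estimate for
the equation $x+y=z$ in three arbitrary $\G$--invariant sets
\cite[Lemma 7]{S}, and a separate Fourier argument for larger subgroups.
The estimate for three sets calls for care. Stepanov's method bounds sums over
{\it distinct} pairs of cosets, whereas many triples of cosets can have the same
pair of ratios. Later papers quote the result of \cite{S} with the weaker
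exponent $32/13$, see \cite[Theorem 8]{S_medium}. The best later bound known to
us is $\E(\G)\ll t^{49/20}\log^{1/5}t$ for $t\le\sqrt p$, due to Murphy, Rudnev,
Shkredov and Shteinikov \cite{MRSS}. Note that $22/9<49/20<32/13$.

We prove all of Theorem \ref{t:source} without the estimate for three sets.
For $t\le p^{2/3}$ our bound is
\begin{equation}
\label{f:intro}
\E(\G)\ll t^{22/9}\log^{5/9}t+t^3p^{-1/3}\log^{1/3}t \,.
\end{equation}
We keep the trace inequality of \cite{S}, which bounds the energy by a weighted
count of triples $(x,y,z)\in\G^3$. The new step is to sort the triples by the
cosets of their three differences. The weight is then a product of functions of
three independent variables, so its moments factorize. The number of triples
with given ratios of the three cosets is at most $t$ times the square of a
cyclotomic number. H\"older's inequality now gives one explicit inequality,
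Proposition \ref{p:main}, and (\ref{f:intro}) follows by substituting the
classical Stepanov bound into it. This needs no dyadic decomposition, no
Fourier estimates and no subdivision of the range $t\le p^{2/3}$.
In contrast to \cite{MRSS}, it needs no bound for $\T_3(\G)$ or for the common
energy of $\G$ and another set.

For convex sets \cite[section 7]{S} states
$\E(A)\ll|A|^{89/36}\log^{1/2}|A|$. The exponent was lowered to $32/13$ by
Shkredov \cite{S_higher} and slightly further by Bloom \cite{Bloom}.
To cover this result too, we give a condensed form of the argument for $32/13$.
The method in that part is Shkredov's.

Section \ref{sec:definitions} fixes the notation.
Section \ref{sec:preliminaries} recalls Stepanov's method, with a proof, and
section \ref{sec:triangles} contains the main inequality.
Subgroups and convex sets are treated in sections \ref{sec:subgroups} and
\ref{sec:convex}. Apart from textbook facts, everything we use is proved below.

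\section{Definitions}
\label{sec:definitions}

We identify a set with its characteristic function and write
$(f*g)(x)=\sum_yf(y)g(x-y)$. For finite subsets $A,B$ of an abelian group let
$r_{A-B}(x)$ be the number of pairs $(a,b)\in A\times B$ with $a-b=x$, and put
$\E(A,B)=\sum_xr_{A-B}^2(x)=\|A*B\|_2^2$.
When the set $A$ is clear from the context, $\psi$ denotes the even function
$r_{A-A}$. Put
$$
\E_s(A)=\sum_x\psi^s(x)\,,\qquad \E(A)=\E_2(A)\,.
$$
Since $\psi^3(x)$ triples from $A^3$ stay in $A^3$ after translation by $x$,
\begin{equation}
\label{f:translates}
\E_3(A)=|\{(\mathbf a,\mathbf b)\in A^3\times A^3:
\mathbf b=\mathbf a+(x,x,x)\text{ for some }x\}| \,.
\end{equation}
Let $\T_k(A)$ be the number of solutions of
$a_1+\dots+a_k=a'_1+\dots+a'_k$ in $A$. For $A\subseteq\F_p$ we have
$\T_k(A)=p^{-1}\sum_\xi|\widehat A(\xi)|^{2k}$, where
$\widehat A(\xi)=\sum_{a\in A}e^{-2\pi ia\xi/p}$.

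Throughout, $p$ is a prime, $\G\subseteq\F_p^*$ is a subgroup of order
$t\ge2$, and $G=\F_p^*/\G$. The {\it cyclotomic numbers} of $\G$ are
$$
N(u,v)=|\{\lambda\in\F_p:\lambda\in u,\ 1-\lambda\in v\}|\,,\qquad u,v\in G\,.
$$
For any $\alpha\in u$ and $\beta\in v$, the substitution $\lambda=\alpha x$ gives
\begin{equation}
\label{f:line}
N(u,v)=|\{(x,y)\in\G^2:\alpha x+\beta y=1\}|\,.
\end{equation}
For $K\ge0$ put
$$
\sigma_K=\sum_{u,v\in G\,:\,N(u,v)>K}N^3(u,v)\,.
$$
Logarithms are to base $2$, and $\ll$ is Vinogradov's symbol.

\section{Preliminaries}
\label{sec:preliminaries}

Our only arithmetic input is the estimate behind the exponent $5/2$.
It is due to Heath--Brown and Konyagin \cite{HK} and, for general pairs of
cosets, to Konyagin \cite{K} and Mit'kin \cite{Mitkin}.
We recall the standard proof.

\begin{lemma}
\label{l:stepanov}
Let $N_1\ge N_2\ge\dots$ be the numbers $N(u,v)$ in decreasing order, followed
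by zeros. Then $N_j\ll t^{2/3}j^{-1/3}$ for
$1\le j\le J:=\frac1{16}\min\{t^2,p^3t^{-4}\}$.
\end{lemma}

\begin{proof}
We may assume that $N_j>0$. Put $B=\lfloor(2tj)^{1/3}\rfloor+1$ and
$D=\lfloor t/B\rfloor$. Then $2tj<B^3\le16tj$, so $B\le t$, $tB\le p$ and
$D\ge t/(2B)$. Let $\Omega_1,\dots,\Omega_j\subseteq\F_p\setminus\{0,1\}$ be the
disjoint sets of $\lambda$ counted by $N_1,\dots,N_j$. Consider
$$
\Psi(X)=\sum_{0\le a<D}\ \sum_{0\le b,c<B}\kappa_{abc}X^{a+tb}(1-X)^{tc}\,,
\qquad \kappa_{abc}\in\F_p\,.
$$
For $0\le n<D$, the operator $(X(1-X))^n(d/dX)^n$ sends $X^{a+tb}(1-X)^{tc}$ to
$X^{tb}(1-X)^{tc}$ times a polynomial of degree less than $2D$.
Both $\lambda^t$ and $(1-\lambda)^t$ are constant on $\Omega_i$. Hence
$(\lambda(1-\lambda))^n\Psi^{(n)}(\lambda)$ agrees on $\Omega_i$ with a
polynomial of degree less than $2D$ whose coefficients are linear forms in the
$\kappa_{abc}$. Over all $i$ and $n$ there are $2jD^2<DB^2$ such forms, so they
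have a common nontrivial zero. With this choice every point of every $\Omega_i$
is a root of $\Psi$ of multiplicity at least $D$ (note that $D<p$).

Suppose that $\Psi=0$, and write $\Psi=\sum_cF_c(X)(1-X)^{tc}$ by collecting the
terms with the same $c$. The first nonzero polynomial $F_c=\sum_ef_eX^e$ must be
divisible by $(1-X)^t$. Applying $(X\,d/dX)^n$ at $X=1$, we get
$\sum_ef_ee^n=0$ for $0\le n<t$. But the $DB\le t$ exponents $e=a+tb$ are
distinct and lie in $[0,p)$, so this Vandermonde system has only the zero
solution. Thus $\Psi\ne0$, and
$$
jN_j\le|\Omega_1|+\dots+|\Omega_j|\le\frac{\deg\Psi}{D}\le\frac{2tB}{D}
\le4B^2\ll(tj)^{2/3}\,,
$$
as claimed.
\end{proof}

The following consequences are also known, cf.\ \cite{S_tripling}.

\begin{corollary}
\label{c:moments}
Let $t\le p^{2/3}$. Then $\sigma_K\ll t^2\log t$ for some $K\ll1+t^2/p$, and
$\E_3(\G)\ll t^3\log t$.
\end{corollary}

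\begin{proof}
We have $J\ge t^{1/2}/16$. If $J<1$, then $t$ is bounded and we take $K=t$.
Otherwise take $K=N_{\lfloor J\rfloor}\ll t^{2/3}J^{-1/3}\ll1+t^2/p$, so that
$\sigma_K\ll\sum_{j\le J}t^2/j\ll t^2\log t$.
By (\ref{f:line}), $\psi(x)=N(x^{-1}\G,-x^{-1}\G)$ for $x\ne0$. Since
$\sum_x\psi(x)=t^2$ and $K^2\ll t$, it follows that
$\E_3(\G)\le t^3+K^2t^2+t\sigma_K\ll t^3\log t$.
\end{proof}

\section{Eigenvalues and triangles}
\label{sec:triangles}

The next lemma is Shkredov's, see \cite[Proposition 28]{S} for $f=\psi$ and
\cite{S_higher,SSV} for truncations of $\psi$. For subgroups we need only
$f=\psi$.

\begin{lemma}
\label{l:trace}
Let $A$ be a finite nonempty subset of an abelian group and let $f$ be an even
function with $0\le f\le\psi$. Then
$$
\Big(\frac1{|A|}\sum_xf(x)\psi(x)\Big)^3
\le\sum_{x,y,z\in A}f(x-y)\psi(y-z)\psi(z-x)\,.
$$
\end{lemma}

\begin{proof}
Consider the symmetric matrices $F=(f(x-y))$ and $M=(\psi(x-y))$, $x,y\in A$.
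Since $\psi(x-y)=|(A+x)\cap(A+y)|$, the matrix $M$ is a Gram matrix, and so
$FMF$ is nonnegative definite. Let $\mu$ be the largest eigenvalue of $F$.
Testing on a constant vector gives $\mu\ge|A|^{-1}\sum_xf(x)\psi(x)$.
As $F$ has nonnegative entries, $\mu$ has a unit eigenvector $h\ge0$.
Using the entrywise inequality $F\le M$ twice, we obtain
$$
\mu^3\le\mu^2\langle Mh,h\rangle=\langle FMFh,h\rangle\le\tr(FMF)\le\tr(FMM)\,,
$$
and the last trace is the required sum.
\end{proof}

Now we prove the main inequality.

\begin{proposition}
\label{p:main}
For every subgroup $\G$ and every $K\ge0$,
\begin{equation}
\label{f:main}
\E^3(\G)\le t^3\,\E_3(\G)\,\big((K+6)t+2\sigma_K^{2/3}\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\E=\E(\G)$ and $\E_s=\E_s(\G)$. The function $\psi$ is constant on the
cosets of $\G$, so we also regard it as a function on $G$.

A {\it triangle} is a triple $(x,y,z)$ of distinct elements of $\G$.
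Define $d\ne0$ and $\lambda\ne0,1$ by
$$
x-y=d\,,\qquad z-y=\lambda d\,,\qquad x-z=(1-\lambda)d\,,
$$
and call $(w,u,v)=(d\G,\lambda\G,(1-\lambda)\G)\in G^3$ the {\it type} of the
triangle. Let $m(w,u,v)$ be the number of triangles of this type, and put
$W(w,u,v)=\psi(w)\psi(wu)\psi(wv)$.
Apply Lemma \ref{l:trace} with $f=\psi$. Each of the cases $x=y$, $y=z$, $z=x$
contributes $t\E_3$ to the sum, and hence
\begin{equation}
\label{f:start}
(\E/t)^3\le3t\E_3+\sum_{G^3}mW\,.
\end{equation}

We make three observations. First, $(w,u,v)\mapsto(w,wu,wv)$ is a bijection of
$G^3$, so
\begin{equation}
\label{f:W}
\sum_{G^3}W^s=\Big(\sum_{w\in G}\psi^s(w)\Big)^3\le(\E_s/t)^3\,,\qquad s=2,3\,.
\end{equation}
Second, for fixed $u,v$ we have
\begin{equation}
\label{f:m1}
\sum_wm(w,u,v)\le tN^2(u,v)\,.
\end{equation}
Indeed, there are $t$ choices of $z$ and $N(u,v)$ choices of $\lambda$. Since
$\lambda(x/z)+(1-\lambda)(y/z)=1$, formula (\ref{f:line}) leaves at most
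$N(u,v)$ choices of $(x,y)$.
Third, a type $(w,u,v)$ allows $tN(u,v)$ pairs $(d,\lambda)$, and triangles with
the same pair $(d,\lambda)$ are translates of each other. So the
Cauchy--Schwarz inequality within each type and (\ref{f:translates}) give
\begin{equation}
\label{f:m2}
\sum_{N(u,v)\le K}\ \sum_wm^2(w,u,v)\le tK\E_3\,.
\end{equation}

For the types with $N(u,v)>K$ we use H\"older's inequality.
By (\ref{f:m1}), $\sum_wm^{3/2}(w,u,v)\le t^{3/2}N^3(u,v)$, and together with
(\ref{f:W}) this yields
$$
\sum_{N>K}mW\le\Big(\sum W^3\Big)^{1/3}\Big(\sum_{N>K}m^{3/2}\Big)^{2/3}
\le\E_3\,\sigma_K^{2/3}\,.
$$
For the other types, Cauchy--Schwarz with (\ref{f:W}) and (\ref{f:m2}) yields
$$
\sum_{N\le K}mW\le(\E/t)^{3/2}(tK\E_3)^{1/2}
\le\tfrac12(\E/t)^3+\tfrac12tK\E_3\,.
$$
Inserting both bounds into (\ref{f:start}), we get (\ref{f:main}).
\end{proof}

\section{Applications: multiplicative subgroups}
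\label{sec:subgroups}

\begin{theorem}
\label{t:subgroups}
Let $\G\subseteq\F_p^*$ be any subgroup of order $t\ge2$. Then
\begin{equation}
\label{f:energy}
\E(\G)\ll t^{22/9}\log^{5/9}t+t^3p^{-1/3}\log^{1/3}t+t^4/p\,.
\end{equation}
If $t<\sqrt p$ and $k\ge3$, then
\begin{equation}
\label{f:Tk}
\T_k(\G)\ll t^{2k-2}\log t\,.
\end{equation}
\end{theorem}

Estimate (\ref{f:Tk}), and the idea of comparing $\T_3(\G)$ with the number of
collinear triples in $\G\times\G$, are due to \cite{MRSS}. These triples were
counted in \cite{S_tripling}.

\begin{proof}
For $t\le p^{2/3}$, Proposition \ref{p:main} and Corollary \ref{c:moments} give
$$
\E^3(\G)\ll t^6\log t\cdot\big(t^3/p+t^{4/3}\log^{2/3}t\big)\,,
$$
which is (\ref{f:intro}). For $t>p^{2/3}$, the classical bound
$|\widehat\G(\xi)|\le\sqrt p$, $\xi\ne0$, and Parseval's identity give
$\E(\G)\le t^4/p+pt\le2t^4/p$. This proves (\ref{f:energy}).

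Since $|\widehat\G|\le t$, we have $\T_k(\G)\le t^{2k-6}\T_3(\G)$, so it remains
to bound $\T_3(\G)$. A product of three elements of $\G$ takes $t$ values.
By Cauchy--Schwarz, $\T_3(\G)\le tR$, where $R$ counts the solutions in $\G$ of
$$
a+b+c=a'+b'+c'\,,\qquad abc=a'b'c'\,.
$$
Every solution of the second equation can be written in exactly $t$ ways as
$$
(a,b,c,a',b',c')=(x_1y_2,\,x_2y_3,\,x_3y_1,\,x_2y_1,\,x_3y_2,\,x_1y_3)\,,
\qquad x_i,y_i\in\G\,,
$$
because $x_1$ is arbitrary and determines $y_2,x_3,y_1,x_2,y_3$ in turn.
The first equation then says that the points $P_i=(x_i,y_i)$ are collinear.
Thus $tR$ is the number of collinear triples $(P_1,P_2,P_3)$ in $\G\times\G$.

Take $K\ll1$ from Corollary \ref{c:moments}. There are $t^4$ triples with
$P_1=P_2$, and at most $Kt^4$ further triples for which the line $P_1P_2$ has at
most $K$ points of $\G\times\G$. Of the lines meeting $\G\times\G$, exactly $3t$
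are horizontal, vertical or pass through the origin, and these carry at most
$3t^4$ triples. Every other line has the form (\ref{f:line}), with $t^2$ lines
for each pair $(u,v)$. Therefore
$\T_3(\G)\le(K+4)t^4+t^2\sigma_K\ll t^4\log t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:source}]
For $t\ll p^{2/3}$ the last term of (\ref{f:energy}) is absorbed by the second,
and we get (\ref{f:old1}). For $t\ll p^{3/5}$ we also have
$t^3p^{-1/3}\ll t^{22/9}$. This gives (\ref{f:old2}), and also (\ref{f:old3})
for $k=2$, where the exponent equals $22/9$. For $k\ge3$, estimate
(\ref{f:old3}) follows from (\ref{f:Tk}) because $2k-2<2k-17/9$.
\end{proof}

\begin{remark}
\label{r:range}
One always has $\E(\G)\ge t^4/p$. Hence the inequality in (\ref{f:old1}) can
hold only for $t\ll p^{2/3}\log^{4/3}t$, and (\ref{f:energy}) implies it in the
whole of this range.
\end{remark}

\section{Applications: convex sets}
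\label{sec:convex}

A set $A=\{a_1<\dots<a_n\}\subseteq\R$, $n\ge2$, is {\it convex} if the
differences $a_{i+1}-a_i$ strictly increase. The following well--known lemma
takes the place of Stepanov's method. We prove it by Garaev's argument
\cite{Garaev}, in the form known as ``lucky pairs'' \cite{BHR}.

\begin{lemma}
\label{l:convex}
Let $A$ be a convex set of size $n$, let $B\subseteq\R$ be finite and let
$\tau>0$. Then
\begin{equation}
\label{f:rich}
|\{x:r_{A-B}(x)\ge\tau\}|\ll n|B|^2\tau^{-3}\,.
\end{equation}
Consequently,
\begin{equation}
\label{f:convex_moments}
\sum_{x\,:\,r_{A-B}(x)>\tau}r^2_{A-B}(x)\ll\frac{n|B|^2}{\tau}\,,\qquad
\E_3(A)\ll n^3\log n\,,\qquad \E(A,B)\ll n|B|^{3/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau<2$ use $|A-B|\le n|B|$. Let $\tau\ge2$ and $B=\{b_1<b_2<\dots\}$.
If $x$ has $r\ge\tau$ representations $a_i-b_j$, list them so that both indices
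increase. Over the $r-1\ge\tau/2$ consecutive steps $(i,j)\to(i+h,j+l)$, the
numbers $h$ sum to at most $n$ and the numbers $l$ to at most $|B|$. So at least
$\tau/4$ steps have both $h\le8n/\tau$ and $l\le8|B|/\tau$.
By convexity $a_{i+h}-a_i$ strictly increases with $i$. Hence the equation
$a_{i+h}-a_i=b_{j+l}-b_j$ shows that $(j,h,l)$ determines $i$, and therefore
$x$. There are at most $64n|B|^2\tau^{-2}$ such triples $(j,h,l)$, which proves
(\ref{f:rich}).

The first two bounds in (\ref{f:convex_moments}) follow by summation. The first
gives $\E(A,B)\ll\tau n|B|+n|B|^2/\tau$, and we take $\tau=|B|^{1/2}$.
\end{proof}

\begin{theorem}
\label{t:convex}
Let $A\subseteq\R$ be a convex set of size $n$. Then
$\E(A)\ll n^{32/13}\log^{2/13}n$. In particular,
$\E(A)\ll n^{89/36}\log^{1/2}n$.
\end{theorem}

\begin{proof}
Write $\E=\E(A)$, $\E_3=\E_3(A)$ and $\Delta=Cn^3/\E$. Let $f=\psi$ where
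$\psi\le\Delta$, and $f=0$ elsewhere. If $C$ is a large absolute constant, then
$\sum_xf(x)\psi(x)\ge\E/2$ by (\ref{f:convex_moments}).
In Lemma \ref{l:trace}, group the triples into translation classes and apply
Cauchy--Schwarz. By (\ref{f:translates}) and the inequality
$f^2\le\Delta\psi$,
\begin{equation}
\label{f:convex_start}
\Big(\frac{\E}{2n}\Big)^6
\le\E_3\sum_{\alpha,\beta}f^2(\alpha-\beta)\psi^2(\alpha)\psi^2(\beta)
\le\Delta\,\E_3\,\|A*\psi^2\|_2^2\,.
\end{equation}
Put $S_\tau=\{x:\psi(x)\ge\tau\}$, so that
$\psi^2=\int_0^\infty2\tau S_\tau\,d\tau$. The trivial bound
$|S_\tau|\le\E\tau^{-2}$ and (\ref{f:rich}) give
$|S_\tau|\ll\E\tau^{-2}\min\{1,\Delta/\tau\}$. By Minkowski's inequality and
the last bound in (\ref{f:convex_moments}),
$$
\|A*\psi^2\|_2\ll n^{1/2}\int_0^\infty\tau|S_\tau|^{3/4}\,d\tau
\ll n^{1/2}\E^{3/4}\Delta^{1/2}\,.
$$
Now (\ref{f:convex_start}) gives
$\E^6\ll n^7\Delta^2\E_3\E^{3/2}\ll n^{16}\E^{-1/2}\log n$, and the theorem
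follows.
\end{proof}

\begin{remark}
Unlike the argument in \cite{S}, this proof does not use a pointwise bound
$\psi(x)\ll n^{2/3}$, $x\ne0$. Such a bound fails for some convex sets, see
\cite{RW}.
\end{remark}

\end{document}
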